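\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fq}{\mathbb{F}_{q}}
\newcommand{\fqx}{\mathbb{F}_{q}^{\times}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tet}{\vartheta}
\newcommand{\cb}{\mathcal{B}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\frob}[2]{\langle #1 , #2 \rangle}
\newcommand{\set}[2]{\{ #1 \colon #2 \}}

\begin{document}

\title[A short proof of the Andr\'e--Neto theorem]{A short proof of the Andr\'e--Neto theorem on supercharacters of unipotent symplectic and orthogonal groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $U$ be a Sylow $p$-subgroup of $Sp_{2n}(q)$, $O_{2n}(q)$ or $O_{2n+1}(q)$, where $q$ is a power of an odd prime $p$. We give a short and self-contained proof of the theorem of Andr\'e and Neto that each irreducible character of $U$ occurs in exactly one supercharacter. The proof computes the scalar product of two supercharacters on the pointwise stabilizer of an arbitrary subspace of the natural module, by induction on $n$. This one computation gives both the orthogonality of supercharacters and the decomposition of the regular character, for $U$ and for all these stabilizers.
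\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

When the irreducible characters of a finite group are too hard to list, one may try to sort them into families, each consisting of the constituents of one explicit character. This is part of what P. Diaconis and I. M. Isaacs \cite{DI} call a ``supercharacter theory''. The model is the unitriangular group, whose ``basic characters'' were found by C. Andr\'e \cite{A} and later constructed by more elementary means by N. Yan \cite{Y}.

For a Sylow $p$-subgroup $U$ of a finite symplectic or orthogonal group in characteristic $p$, C. Andr\'e and A. M. Neto defined supercharacters $\xi_{D,\phi}$ as products of ``elementary characters'' over ``basic subsets'' of roots. They proved that these partition the irreducible characters of $U$, first for large primes \cite{AN1} and then for all odd primes \cite{AN2}; the superclasses were added in \cite{AN3}. In \cite{AN2}, the existence of a supercharacter containing a given irreducible character is derived from the theory of the unitriangular group, through a case analysis of products of elementary characters. Uniqueness is derived from a decomposition of the dual of the Lie algebra of $U$ into subvarieties defined by determinants.

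More uniform treatments were given by S. Andrews \cite{An1} and by Andr\'e, P. Freitas and Neto \cite{AFN}, who construct supercharacter theories for a wider class of groups. They pass to the Lie algebra by the Cayley transform, let the unitriangular group act on its dual, and form sums over orbits. To reach the theorem about the $\xi_{D,\phi}$ along this road, one must prove that the orbit sums are multiples of characters, classify the orbits, and match them with the products of elementary characters. (In \cite[Section~3]{An1}, the agreement of the two theories is deduced from \cite{AN3}.) Closest in spirit to our argument is the paper \cite{An2}, where Andrews adapts the method of little groups to recover the even-dimensional cases from supercharacter theories of subgroups of the unitriangular group.

Our purpose is to prove the theorem directly from the definition of $\xi_{D,\phi}$, using only linear algebra and the first properties of characters. We need no Lie algebra, no character theory of the unitriangular group, no classification of orbits and no decomposition of products. The idea is as follows. If we sum a product of two supercharacters over the first row of $U$, what remains is a sum of the same kind over stabilizers of vectors in a group of smaller rank. We therefore work from the start with the pointwise stabilizer of an arbitrary subspace. The answer depends only on the positions of the pivots of the subspace, and this makes the induction close. Existence then requires no separate argument, because the norms obtained give equality in Bessel's inequality for the regular character.

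To our knowledge this induction is new, but the two facts about elementary characters which it uses are not. Lemma~\ref{lem:cell} is a form of \cite[Proposition~3.2]{AN2}, and its module is a one-row case of the monomial modules of Yan \cite{Y} and of Q. Guo, M. Jedlitschky and R. Dipper \cite{GJD}. Lemma~\ref{lem:long} is the classical computation of the absolute value of the Weil character (see R. Howe \cite{H}). Both are proved here in full.

In Section~\ref{sec:supchar}, we recall the definitions and state the theorem. In Section~\ref{sec:elem}, we describe the elementary characters of the first row. The induction is carried out in Section~\ref{sec:ortho}, and in Section~\ref{sec:regular} we decompose the regular character and deduce the theorem.

\section{Supercharacters} \label{sec:supchar}

Let $q$ be a power of an odd prime $p$, and let $G$ be one of $Sp_{2n}(q)$, $O_{2n}(q)$ (split) and $O_{2n+1}(q)$. We use the order
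$$1 \prec 2 \prec \cdots \prec n \prec 0 \prec -n \prec \cdots \prec -2 \prec -1,$$
and write $I$ for the set of these indices, with $0$ omitted unless $G = O_{2n+1}(q)$. The natural module $V$ has an $\fq$-basis $(v_i)_{i \in I}$ and an alternating or symmetric bilinear form $b$, with $b(v_i,v_{-i}) = 1$ for $i \preceq 0$ and $b(v_i,v_j) = 0$ for $j \neq -i$. The Sylow $p$-subgroup $U$ of $G$ consists of the isometries $x$ of $V$ such that
$$xv_j = v_j + \sum_{i \prec j} x_{i,j} v_i \qquad (j \in I).$$
We allow $n = 0$, in which case $U$ is trivial.

By a {\it root} we mean a pair $\alpha = (i,j) \in I \times I$ with $1 \leq i \leq n$ and $i \prec j \preceq -i$, where $j = -i$ is allowed only in the symplectic case. It stands for the positive root $\eps_i - \eps_j$, with $\eps_0 = 0$ and $\eps_{-k} = -\eps_k$. The subgroup $U_\alpha$ consists of all $x \in U$ such that
\begin{enumerate}
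\item[(a)] $x_{i,k} = 0$ whenever $i < k \leq n$ and $k \prec j$;
\item[(b)] if $0 \prec j \prec -i$, then $x_{-j,k} = 0$ whenever $-j \prec k \preceq 0$.
\end{enumerate}
Fix a non-trivial additive character $\tet$ of $\fq$. For $r \in \fqx$, the {\it elementary character} $\xi_{\alpha,r}$ is the character of $U$ induced from the linear character $\lambda_{\alpha,r}(x) = \tet(rx_{i,j})$ of $U_\alpha$. (That $U_\alpha$ is a subgroup and $\lambda_{\alpha,r}$ a character will also be visible in Section~\ref{sec:elem}.)

The root $\alpha = (i,j)$ occupies the matrix entries $(i,j)$ and $(-j,-i)$, and a set $D$ of roots is {\it basic} if no two of the entries which it occupies share a row or a column. By the symmetry of these entries, it suffices to look at columns. Thus $D$ is basic exactly when the sets
$$\col(\alpha) = \{j,-i\}, \qquad \alpha = (i,j) \in D,$$
are pairwise disjoint. A {\it basic pair} $P = (D,\phi)$ consists of a basic set $D$, possibly empty, and a map $\phi \colon D \to \fqx$. Its {\it supercharacter} is
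$$\xi_P = \xi_{D,\phi} = \prod_{\alpha \in D} \xi_{\alpha,\phi(\alpha)}.$$
These are the definitions of \cite[Section~2]{AN2}, and the result to be proved is \cite[Theorem~2.1]{AN2}.

\begin{theorem}[Andr\'e--Neto] \label{thm:main}
For each irreducible character $\chi$ of $U$, there is exactly one basic pair $(D,\phi)$ with $\frob{\chi}{\xi_{D,\phi}} \neq 0$.
\end{theorem}

\section{Elementary characters} \label{sec:elem}

Suppose that $n \geq 1$. Let $V'$ be the span of the $v_k$ with $k \neq \pm 1$; orthogonal complements will be taken in $V'$. The stabilizer $U'$ of $v_{-1}$ in $U$ is the group of the same type and of rank $n-1$ attached to $V'$. For $u \in V'$ and $c \in \fq$, define a linear map $t(u,c)$ by
$$v_1 \mapsto v_1, \qquad w \mapsto w + b(w,u)v_1 \quad (w \in V'), \qquad v_{-1} \mapsto v_{-1} - u + cv_1.$$
It lies in $U$ if and only if $v_{-1} - u + cv_1$ is isotropic. This holds for every $c$ in the symplectic case, and only for $c = -b(u,u)/2$ in the orthogonal cases. In particular, the elements $t(0,c)$ of $U$ form a central subgroup $Z$, of order $q$ or $1$ respectively. Looking at $xv_{-1}$, we see that each $x \in U$ has a unique factorization
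$$x = t(u,c)\,y, \qquad y \in U',$$
and we keep this meaning of $u$, $c$ and $y$ throughout. We have
\begin{equation} \label{eq:action}
xw = yw + b(yw,u)v_1 \qquad (w \in V').
\end{equation}
Hence $x \mapsto y$ is a homomorphism, by which we regard characters of $U'$ as characters of $U$. The roots $(i,j)$ with $i > 1$ are the roots of $U'$. Since $x_{k,l} = y_{k,l}$ for $k,l \neq \pm 1$, their elementary characters are the same for $U$ as for $U'$. It remains to describe those of the roots $(1,j)$.

Let $\Omega \subseteq V'$ be a $U'$-invariant subset. Take the permutation module of $U$ on $\Omega + \fq v_1$, and impose on its basis the relations $e_{w+dv_1} = \tet(d)e_w$ for $d \in \fq$. By \eqref{eq:action}, we obtain a module $M_\Omega$ with basis $(e_w)_{w \in \Omega}$ and action $xe_w = \tet(b(yw,u))\,e_{yw}$. Its character is
\begin{equation} \label{eq:zeta}
\zeta_\Omega(x) = \sum_{w \in \Omega,\ yw = w} \tet(b(w,u)).
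\end{equation}

The {\it leading term} of a nonzero vector $\sum c_kv_k$ is its last nonzero term $c_jv_j$ in the order $\prec$, and $j$ is its {\it pivot}. Let $\Omega_{j,r}$ be the set of vectors of $V'$ with leading term $rv_j$. These sets, together with $\{0\}$, will be called the {\it cells} of $V'$. They are $U'$-invariant, and $\zeta_{\{0\}} = 1_U$.

\begin{lemma} \label{lem:cell}
If $\alpha = (1,j)$ with $j \neq -1$, and $r \in \fqx$, then $\xi_{\alpha,r} = \zeta_{\Omega_{j,r}}$.
\end{lemma}

\begin{proof}
Put $\Omega = \Omega_{j,r}$, and let $A$ be the $U'$-invariant subspace spanned by the $v_k$ with $1 < k \leq n$ and $k \prec j$. We claim that $U'$ is transitive on the cosets of $A$ in $\Omega$, and that
\begin{equation} \label{eq:Ualpha}
U_\alpha = \set{x \in U}{u \in A^\perp,\ yv_j \in v_j + A}.
\end{equation}
By \eqref{eq:action}, condition (a) says that $u \in A^\perp$. If $j \preceq 0$, then $\Omega = rv_j + A$ and the claim follows. Otherwise $j = -l$ with $1 < l \leq n$. The analogues of $t(u,c)$ for the pair $v_l, v_{-l}$ add to $v_j$, modulo $\fq v_l \subseteq A$, any combination of the $v_k$ with $l \prec k \prec j$; this gives transitivity. Moreover, $y_{l,k} = b(yv_k,v_j) = b(v_k,y^{-1}v_j)$. So condition (b) says that $y^{-1}v_j$ involves no $v_k$ with $0 \preceq k \prec j$, that is, that $y$ stabilizes $v_j + A$. The claim is proved.

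For $w \in \Omega$ and a linear character $\psi$ of $A$, put $f_{w,\psi} = \sum_{a \in A} \psi(a)e_{w+a}$. The line $\mathbb{C}f_{w,\psi}$ depends only on $(w+A,\psi)$, and $M_\Omega$ is the direct sum of these lines. We have
$$xf_{w,\psi} = \tet(b(yw,u))\,f_{yw,\psi'}, \qquad \text{where } \psi'(a) = \psi(y^{-1}a)\,\tet(b(a,u)).$$
Every linear character of $A$ has the form $\tet(b(\,\cdot\,,u))$, so $U$ permutes the lines transitively. By \eqref{eq:Ualpha}, the stabilizer of $\mathbb{C}f_{rv_j,1}$ is $U_\alpha$, which acts on this line by $\tet(rb(yv_j,u)) = \tet(rx_{1,j})$. Thus $M_\Omega$ is induced from $\lambda_{\alpha,r}$.
\end{proof}

In the symplectic case there is one more root in the first row, and we write $\omega_r = \xi_{(1,-1),r}$.

\begin{lemma} \label{lem:long}
In the symplectic case, $t(0,d)$ acts as the scalar $\tet(rd)$ in a representation $\pi$ affording $\omega_r$, and $|\omega_r|^2 = \zeta_{V'}$.
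\end{lemma}

\begin{proof}
The definition of $t(u,c)$ gives
$$t(u,c)\,t(w,d) = t(u+w,\,c+d-b(w,u)), \qquad y\,t(w,d)\,y^{-1} = t(yw,d).$$
Let $A = A^\perp$ be the span of $v_2, \ldots, v_n$. Then $\omega_r$ is induced from the character $x \mapsto \tet(rc)$ of the subgroup $\set{x \in U}{u \in A}$. This subgroup contains $Z$ and has index $q^{n-1}$. The first assertion follows, and $\omega_r(1)^2 = |V'|$.

For $w \in V'$, put $T_w = \pi(t(w,0))$. The relations above give
$$\pi(x)\,T_w\,\pi(x)^{-1} = \tet(-2r\,b(yw,u))\,T_{yw}.$$
Taking traces with $y = 1$, we get $\tr T_w = 0$ for $w \neq 0$. Hence $\tr(T_wT_{\tilde w}^{-1}) = 0$ for $w \neq \tilde w$, so the $T_w$ are linearly independent. There are $\omega_r(1)^2$ of them, so they form a basis of the space of all operators on the space of $\pi$. Conjugation by $\pi(x)$ has trace $|\omega_r(x)|^2$ there, whence
$$|\omega_r(x)|^2 = \sum_{w \in V',\ yw = w} \tet(b(-2rw,u)) = \zeta_{V'}(x). \qedhere$$
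\end{proof}

\section{Orthogonality of supercharacters} \label{sec:ortho}

For a subspace $W$ of $V$, let $C_U(W)$ be its pointwise stabilizer in $U$, and put
$$[\sigma,\tau]_W = \sum_{x \in C_U(W)} \sigma(x)\overline{\tau(x)}$$
for characters $\sigma$ and $\tau$ of $U$. A prime will mark the corresponding objects for $U'$ and $V'$. The next lemma performs the summation over the first row.

\begin{lemma} \label{lem:row}
Let $W = \fq v_1 \oplus W'$ with $W' \subseteq V'$. For $U'$-invariant subsets $\Omega, \tilde\Omega \subseteq V'$ and characters $\eta, \tilde\eta$ of $U'$,
$$[\zeta_\Omega\,\eta,\ \zeta_{\tilde\Omega}\,\tilde\eta]_W = |Z|\,|V':W'| \sum_{\substack{w \in \Omega,\ \tilde w \in \tilde\Omega \\ w - \tilde w \in W'}} [\eta,\tilde\eta]'_{W' + \fq w}.$$
\end{lemma}

\begin{proof}
By \eqref{eq:action}, $x \in C_U(W)$ if and only if $y \in C_{U'}(W')$ and $u \in (W')^\perp$; for each $u$ there are $|Z|$ values of $c$. Insert \eqref{eq:zeta}, and sum first over $u$. The sum of $\tet(b(w - \tilde w,u))$ over $u \in (W')^\perp$ is $|V':W'|$ if $w - \tilde w \in W'$, and $0$ otherwise. In the former case, $y \in C_{U'}(W')$ fixes $w$ and $\tilde w$ exactly when $y \in C_{U'}(W' + \fq w)$.
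\end{proof}

Let $S(W) \subseteq I$ be the set of pivots of the nonzero vectors of $W$. An echelon basis shows that $|S(W)| = \dim W$. Consequently,
\begin{equation} \label{eq:pivot}
S(W + \fq w) = S(W) \cup \{j\} \quad \text{if $w$ has pivot $j \notin S(W)$.}
\end{equation}
For $S \subseteq I$, let $\cb(S)$ be the set of basic pairs $(D,\phi)$ such that $\col(\alpha) \cap S = \emptyset$ for all $\alpha \in D$.

\begin{theorem} \label{thm:ortho}
For each $S \subseteq I$, there are positive numbers $m_S(P)$, for $P \in \cb(S)$, which add up to $1$ and satisfy
$$[\xi_P,\xi_{\tilde P}]_W = \begin{cases} \xi_P(1)^2/m_S(P), & \text{if $P = \tilde P$,} \\ 0, & \text{if $P \neq \tilde P$,} \end{cases}$$
for all $P, \tilde P \in \cb(S)$ and all subspaces $W \subseteq V$ with $S(W) = S$.
\end{theorem}

\begin{proof}
We use induction on $n$. If $n = 0$, the only basic pair is the empty one, and we give it weight $1$. Let $n \geq 1$. Since $U$ fixes $v_1$ and no set $\col(\alpha)$ contains $1$, adjoining $v_1$ to $W$ and $1$ to $S$ changes neither $C_U(W)$ nor $\cb(S)$. So we assume that $v_1 \in W$. Then $W' = W \cap V'$ has pivot set $S' = S - \{1,-1\}$.

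Suppose first that $-1 \in S$. Then $\cb(S) = \cb'(S')$, and $W$ contains a vector $v_{-1} - u$ with $u \in V'$. An element $t(u,c) \in U$ maps $\fq v_1 + W' + \fq v_{-1}$ onto $W$, so $C_U(W)$ is conjugate in $U$ to $C_{U'}(W')$. As characters are class functions, we may take $m_S = m'_{S'}$.

From now on $-1 \notin S$, so that $W = \fq v_1 \oplus W'$. Call a cell $\Omega$ {\it free} if $\Omega = \{0\}$, or $\Omega = \Omega_{j,r}$ with $j \notin S'$; put $S_\Omega = S'$ or $S_\Omega = S' \cup \{j\}$, accordingly. Every coset of $W'$ in $V'$ meets a free cell, because a leading term with pivot in $S'$ can always be cancelled by a vector of $W'$. It meets only one, because the difference of two vectors in distinct free cells has its pivot outside $S'$. A coset which meets $\Omega$ does so in $h_\Omega$ points, where $h_{\{0\}} = 1$ and $h_{\Omega_{j,r}} = q^{|\set{k \in S'}{k \prec j}|}$. Counting cosets, we get
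\begin{equation} \label{eq:count}
\sum_{\Omega \text{ free}} |\Omega|/h_\Omega = |V':W'|.
\end{equation}

A basic set has at most one root in the first row. By Lemma~\ref{lem:cell}, the pairs $P \in \cb(S)$ are therefore listed, once each, by the following data:
\begin{enumerate}
\item[(i)] a free cell $\Omega$ and a pair $Q \in \cb'(S_\Omega)$, with $\xi_P = \zeta_\Omega\,\xi_Q$;
\item[(ii)] in the symplectic case, an element $r \in \fqx$ and a pair $Q \in \cb'(S')$, with $\xi_P = \omega_r\,\xi_Q$.
\end{enumerate}

Apply Lemma~\ref{lem:row} to two pairs of type (i). If their cells differ, the sum is empty. If both have cell $\Omega$, it has $|\Omega|\,h_\Omega$ terms, and in each of them $W' + \fq w$ has pivot set $S_\Omega$, by \eqref{eq:pivot}. By induction, the result is $0$ for distinct pairs, and
$$[\xi_P,\xi_P]_W = |Z|\,|V':W'|\,|\Omega|\,h_\Omega\; \xi_Q(1)^2/m'_{S_\Omega}(Q).$$
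Since $\xi_P(1) = |\Omega|\,\xi_Q(1)$, the required formula holds with
$$m_S(P) = \frac{1}{|Z|} \cdot \frac{|\Omega|/h_\Omega}{|V':W'|} \cdot m'_{S_\Omega}(Q).$$
These weights depend on $W$ only through $S$. By induction and \eqref{eq:count}, they add up to $1/|Z|$. This finishes the orthogonal cases, where $|Z| = 1$.

In the symplectic case, $Z$ is contained in $C_U(W)$. Its element $t(0,d)$ acts trivially for type (i), and as the scalar $\tet(rd)$ for type (ii). Hence, on $C_U(W)$, a supercharacter of type (ii) is orthogonal to those of type (i) and to those with a different $r$. For the same $r$, Lemmas~\ref{lem:long} and~\ref{lem:row} give
$$[\omega_r\,\xi_Q,\ \omega_r\,\xi_{\tilde Q}]_W = [\zeta_{V'}\,\xi_Q,\ \zeta_{\{0\}}\,\xi_{\tilde Q}]_W = q\,|V'|\,[\xi_Q,\xi_{\tilde Q}]'_{W'}.$$
Since $\omega_r(1)^2 = |V'|$, induction gives the required formula with $m_S(P) = m'_{S'}(Q)/q$. The weights of type (ii) add up to $(q-1)/q$ and those of type (i) to $1/q$, so the total is $1$.
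\end{proof}

\section{The regular character} \label{sec:regular}

The fact that the weights add up to $1$ now shows that no irreducible character is missed. For $W = 0$, the following formula is \cite[Theorem~6.3]{AN2}.

\begin{theorem} \label{thm:regular}
Let $W$ be a subspace of $V$ with pivot set $S$, and let $H = C_U(W)$. The regular character of $H$ is
$$\rho_H = \sum_{P \in \cb(S)} \frac{\xi_P(1)}{\frob{\xi_P}{\xi_P}_H}\,(\xi_P)_H,$$
and each irreducible character of $H$ occurs in the restriction $(\xi_P)_H$ for exactly one $P \in \cb(S)$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:ortho}, the characters $(\xi_P)_H$ are pairwise orthogonal, so no two of them have a common constituent. Since $\frob{\rho_H}{\xi_P}_H = \xi_P(1)$, the sum in the statement is the orthogonal projection of $\rho_H$ onto their span. Its squared norm is
$$\sum_{P \in \cb(S)} \frac{\xi_P(1)^2}{\frob{\xi_P}{\xi_P}_H} = |H| \sum_{P \in \cb(S)} m_S(P) = |H| = \frob{\rho_H}{\rho_H}_H.$$
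Hence the projection is $\rho_H$ itself. Every irreducible character of $H$ occurs in $\rho_H$, and so in some $(\xi_P)_H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $W = 0$ in Theorem~\ref{thm:regular}. Then $H = U$, the set $S$ is empty, and $\cb(S)$ is the set of all basic pairs.
\end{proof}

\begin{remark}
We used that $p$ is odd only to write $c = -b(u,u)/2$ and to invert $2r$ in Lemma~\ref{lem:long}. So the proof also applies in type $D_n$ for even $q$. There one lets $U$ be the group of unitriangular isometries of the quadratic form $\kappa(\sum a_iv_i) = \sum_{i=1}^n a_ia_{-i}$, and takes $c = -\kappa(u)$.
\end{remark}

\end{document}
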